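\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\var}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}

\title[The CR Nirenberg problem]{The CR Nirenberg Problem:\\ A Short Proof of the Degree Criterion}
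\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Qiang, Tang and Wang proved that a positive function on the CR sphere with suitable flatness at its critical points is a Webster scalar curvature, provided that an associated averaged map has nonzero degree. Their proof depends on a pointwise blow-up analysis of solutions with no energy bound. We give a short proof that involves only sequences of bounded energy. A monotone iteration makes the solutions of high energy irrelevant to the degree count, and one balancing identity excludes all configurations of several bubbles. The borderline flatness order is covered by the same argument.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $n\ge1$, and write $\S$ for the unit sphere $\S^{2n+1}\subset\C^{n+1}$ with its standard contact form $\theta_0$. The form $v^{2/n}\theta_0$ has normalized Webster scalar curvature $R$ exactly when
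\begin{equation}\label{maineq}
Lv=Rv^{q-1},\quad v>0\quad\text{on }\S,\qquad L:=1-\frac4{n^2}\Delta_{\theta_0},
\end{equation}
where $Q=2n+2$ and $q=2Q/(Q-2)$. Solving \eqref{maineq} for a given $R$ is the CR Nirenberg problem. Integrals over $\S$ will always be taken with respect to the rotation-invariant probability measure. The exponent $q$ is the critical one in the Jerison--Lee inequality \cite{JL1988}
\begin{equation}\label{sobolev}
\|v\|_q^2\le\int vLv,
\end{equation}
whose extremals form a noncompact family. Positivity of $R$ does not suffice for solvability, because of an obstruction of Kazdan--Warner type \cite{Cheng}.

On the round sphere, topological existence criteria go back to Chang--Yang \cite{CY1987,CY1991} and Bahri--Coron \cite{BC1991}; see also Schoen--Zhang \cite{SZ1996}. Li \cite{Li1995,Li1996} treated all dimensions under flatness conditions. On the CR sphere, Malchiodi--Uguzzoni \cite{MU2002} considered curvatures close to a constant, and Gamara--Hafassa \cite{GH2017} studied flat curvatures through critical points at infinity. Qiang, Tang and Wang \cite{QTW1,QTW2} recently obtained the CR counterpart of Li's degree criterion for every $n$. The aim of this paper is a short and self-contained proof of their criterion.

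The statement needs some notation. Points of the Heisenberg group $\Hn=\C^n\times\R$ are written $\xi=(z,t)$, with $z=x+\ii y$. The product, the norm and the dilations are
\[
(z,t)\circ(z',t')=(z+z',t+t'+2\Im(z\cdot\overline{z'})),\quad |\xi|=(|z|^4+t^2)^{1/4},\quad \delta_\lam\xi=(\lam z,\lam^2t).
\]
Let $T=\pa_t$. Let $Z$ be the array of left-invariant fields $\pa_{x_j}+2y_jT$, $\pa_{y_j}-2x_jT$, and $\widetilde\nabla$ the array of right-invariant fields $\overline X_j=\pa_{x_j}-2y_jT$, $\overline Y_j=\pa_{y_j}+2x_jT$. The Cayley map
\[
F(z,t)=\frac{(2z,\ 1-|z|^2+\ii t)}{1+|z|^2-\ii t}
\]
pulls the measure of $\S$ back to $\d\nu=c_n((1+|z|^2)^2+t^2)^{-n-1}\,\d\xi$. The chart centered at $P\in\S$ is $F_P=A_P\circ F\circ\delta_{1/2}$, where $A_P$ is unitary and $F_P(0)=P$. We put $R_P=R\circ F_P$. For $\alpha\in(0,1)$, a function $R\in C^1(\S)$ belongs to $\mathcal A_\alpha$ if, near the origin of each such chart, the weak second derivatives $Z^2R_P$ are bounded and $TR_P$ is $\alpha$-H\"older for the distance $|\eta^{-1}\circ\xi|$. Finally, the averaged map is
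\[
G_\lam(P)=\int (R\circ\varphi_{P,\lam})(\zeta)\,\zeta\ \in\C^{n+1},\qquad \varphi_{P,\lam}=F_P\circ\delta_{1/\lam}\circ F_P^{-1}.
\]
When $G_\lam$ has no zero, $\deg G_\lam$ denotes the degree of $G_\lam/|G_\lam|:\S\to\S$.

\begin{thm}\label{thm:main}
Let $R\in\mathcal A_\alpha$ be positive. Suppose that for each critical point $P$ of $R$ there are $\beta=\beta(P)\in[Q-2,Q)$, with $\beta>2$, and $Q^{(\beta)}\in C^1(\Hn\setminus\{0\})$, with $Q^{(\beta)}\circ\delta_\lam=\lam^\beta Q^{(\beta)}$, such that:
\begin{enumerate}[\rm(H1)]
\item $|Z^2R_P|\le C|\xi|^{\beta-2}$ almost everywhere near $0$, and $W=R_P-R(P)-Q^{(\beta)}$ satisfies
\[
|W|+|\xi||\widetilde\nabla W|+|\xi|^2|TW|=o(|\xi|^\beta)\quad\text{as }\xi\to0;
\]
\item $|\widetilde\nabla Q^{(\beta)}|+|\xi||TQ^{(\beta)}|\ge c|\xi|^{\beta-1}$ for some $c>0$;
\item $\displaystyle\int_{\Hn}\big(\widetilde\nabla Q^{(\beta)},TQ^{(\beta)},Q^{(\beta)}\big)(\eta\circ\xi)\,\d\nu(\xi)\ne0$ for every $\eta\in\Hn$.
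\end{enumerate}
Suppose also that $\beta(P)=Q-2$ for at most one critical point. Then $G_\lam$ has no zero for large $\lam$. If $\deg G_\lam\neq0$ for large $\lam$, then \eqref{maineq} has a positive $C^2$ solution.
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} contains the degree criterion \cite[Theorem~1.4]{QTW2} and its borderline version \cite[Theorem~1.7]{QTW2}. Those theorems assume a condition $(*)'_\beta$ in place of the bound on $Z^2R_P$ in (H1). It provides a locally Lipschitz function $r\ge0$ with $r^{\beta-1}\le C(|ZR_P|+r|TR_P|)$ and $|Z^2R_P|\le Cr^{\beta-2}$. The first inequality forces $r(0)=0$, so $r\le C|\xi|$ and our bound follows. The bounds on $ZTR_P$ assumed in \cite{QTW2} are not needed. The index formula \cite[Theorem~1.6]{QTW2} is deduced there from the criterion by a finite-dimensional computation of $\deg G_\lam$, which we do not repeat.
\end{rem}

The other existence results of \cite{QTW2}, Theorems~1.2 and~1.3 there, assume symmetry. Both are cases of the next statement, which is independent of Theorem~\ref{thm:main}. For completeness we include a brief proof by the classical method of \cite{ES1986,Hebey,Lions}.

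\begin{thm}\label{thm:sym}
Let $R\in\mathcal A_\alpha$ be invariant under a finite group $\Gamma$ of CR isometries. Suppose that $R(\zeta)|\Gamma\zeta|^{-1/n}$ attains a positive maximum at a point $P$ with $|\Gamma P|\ge2$, and that $R_P=R(P)+o(|\xi|^{Q-2})$. Then \eqref{maineq} has a positive $\Gamma$-invariant $C^2$ solution.
\end{thm}

In \cite{QTW2} the criterion is proved by deforming $R$ towards a constant. This calls for a priori bounds on all solutions along the deformation. They are established in \cite{QTW1} by the theory of isolated simple blow-up points, local Pohozaev identities, and a classification of entire solutions with no energy assumption \cite{L2026,LLM2026}. We use none of these tools, and we do not recover those a priori bounds. We assume that \eqref{maineq} has no solution, pass to the subcritical equation $Lv=Rv^{q-1-\tau}$, and make two observations.

The first removes the need for an energy bound. Normalized solutions are the fixed points of a map $\Psi$ that never decreases $\int Rv^{q-\tau}$ on the unit ball of the energy space. Along the segment from a nonnegative function to the constant $1$, this functional loses at most a fixed factor. Therefore, if one fixed window of levels is free of fixed points, those above the window have total degree $1$ (Lemma~\ref{lem:one}). The solutions of higher energy never enter.

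The second excludes several bubbles without expanding their interactions. We move a suitably chosen bubble to the constant $1$ and test the equation against the coordinate functions. All other bubbles that matter then concentrate at a single point, and by convexity they contribute with the same sign as $\tau$. This treats towers, clusters and distant bubbles together (Proposition~\ref{prop:key}). The remaining one-bubble solutions have total degree $1-\deg G_\lam$, so $\deg G_\lam=0$.

Several ingredients are borrowed. Bubble decompositions with an orthogonal remainder are due to Struwe \cite{Struwe} and Bahri--Coron \cite{Bahri,BC1991}, and counting subcritical solutions follows \cite{SZ1996,Li1996}. The principle that interaction dominates curvature above a critical flatness order is that of \cite{Li1995}. The closest works in method are those of Malchiodi--Mayer on Riemannian manifolds. In \cite{MM1} they analyze subcritical solutions of bounded energy and zero weak limit, for Morse curvatures, by a cascade of expansions. In \cite{MM2} they use sublevel sets that are contractible because of a pinching assumption. Lemma~\ref{lem:one} is a variant of a theorem of Amann \cite{Amann}, and the monotonicity of $\Psi$ is known from the generalized power method \cite{JNRS}. The map $G_\lam$ comes from \cite{CY1987}, and Lemma~\ref{lem:G} reworks estimates of \cite[Section~4.3]{QTW2}.

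Section~\ref{sec:prelim} contains standard material, and Section~\ref{sec:G} studies the averaged map. Section~\ref{sec:blowup} describes blow-up at bounded energy. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:sym} in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

We omit the index of sequences and pass to subsequences freely. For nonnegative quantities, $x\lesssim y$ means $x\le Cy$ with $C$ independent of the index, $x\asymp y$ means $x\lesssim y\lesssim x$, and $x\ll y$ means $x=o(y)$.

\subsection{The energy space and the conformal group}

Let $H$ be the real Folland--Stein space $S_1^2(\S)$, with inner product $(u,v)=\int uLv$ and norm $\|\cdot\|$. We write $\|\cdot\|_r$ for the $L^r$ norm, $r'$ for the conjugate exponent, and $\langle\cdot,\cdot\rangle$ for the Hermitian product of $\C^{n+1}$. The embedding $H\subset L^r$ is compact for $r<q$, the kernel of $L^{-1}$ is positive, and $L$ acts on spherical harmonics of bidegree $(j,k)$ as the scalar $(1+2j/n)(1+2k/n)$; see \cite{FS1974,JL1987,BFM2013}. Thus $L1=1$, $L\zeta=(q-1)\zeta$, and
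\begin{equation}\label{gap}
(q-1)\|w\|_2^2\le\frac{n+2}{n+4}\|w\|^2\quad\text{on }H_0:=\Big\{w\in H:\int w=0,\ \int w\,\zeta=0\Big\}.
\end{equation}

For $a$ in the open unit ball $\B\subset\C^{n+1}$, set $\mu_a=\sqrt{1-|a|^2}$ and
\[
U_a(\zeta)=\Big(\frac{\mu_a}{|1-\langle\zeta,a\rangle|}\Big)^n,\qquad
\varphi_a(\zeta)=\frac{a+\mu_a\zeta+(1+\mu_a)^{-1}\langle\zeta,a\rangle a}{1+\langle\zeta,a\rangle}.
\]
We use the following facts from \cite[Chapters~1--3]{Rudin}. The map $\varphi_a$ is an automorphism of $\B$ with inverse $\varphi_{-a}$, and $D\varphi_a(0)$ is positive definite. Every automorphism sending $0$ to $a$ is $\varphi_a\circ A$ with $A$ unitary. The Jacobian of $\varphi_a$ on $\S$ is $U_{-a}^q$, and
\begin{equation}\label{rudin}
1-\langle\varphi_{-a}(b),\varphi_{-a}(b')\rangle=\frac{\mu_a^2\,(1-\langle b,b'\rangle)}{(1-\langle b,a\rangle)(1-\langle a,b'\rangle)}.
\end{equation}
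Moreover, $\int|1-\langle\zeta,b\rangle|^{-r}$ is bounded uniformly in $b\in\B$ when $0\le r<n+1$. Substitution gives $\varphi_{P,\lam}=\varphi_a$ for $a=\frac{\lam^2-1}{\lam^2+1}P$. For this $a$,
\[
G_\lam(P)=G(a):=\int(R\circ\varphi_a)\,\zeta .
\]

By conformal covariance, $T_av=U_{-a}\,(v\circ\varphi_a)$ is an isometry of $H$ and of $L^q$, and
\[
T_a^{-1}=T_{-a},\qquad T_aU_b=U_{\varphi_{-a}(b)},\qquad LT_av=U_{-a}^{q-1}\,(Lv)\circ\varphi_a .
\]
In particular $T_aU_a=1$, $\|U_a\|=1$ and $LU_a=U_a^{q-1}$. By the theorem of Jerison--Lee \cite{JL1988}, the $U_a$ are the only nonnegative nonzero solutions in $H$ of $Lv=v^{q-1}$. We have
\begin{equation}\label{Ub}
\int U_b^{q-1}=\int U_b\asymp\|U_b\|_r\asymp\mu_b^n\qquad(1\le r<1+1/n).
\end{equation}
Together with \eqref{rudin}, this gives
\begin{equation}\label{eps}
(U_a,U_b)=\int U_a^{q-1}U_b\asymp\var(a,b):=\mu_{\varphi_{-a}(b)}^n=\Big(\frac{\mu_a\mu_b}{|1-\langle a,b\rangle|}\Big)^n.
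\end{equation}
Consequently, for fixed $\phi,\psi\in H$,
\begin{equation}\label{orth}
(T_{-a}\phi,T_{-b}\psi)\to0\quad\text{as }\var(a,b)\to0 .
\end{equation}
Indeed, for smooth $\phi,\psi$ the left side is $O(\int U_aU_b^{q-1})$, and smooth functions are dense.

\subsection{Three standard lemmas}

\begin{lem}\label{lem:reg}
If $R\in\mathcal A_\alpha$, every nonnegative nonzero weak solution $v\in H$ of $Lv=Rv^{q-1}$ is positive and of class $C^2$.
\end{lem}

\begin{proof}
By \cite[Section~5]{JL1987}, $v$ is positive and H\"older continuous. In a Cayley chart, the corresponding function $u$ satisfies $-\Delta u=cR_Pu^{q-1}$, where $\Delta$ is the Heisenberg sub-Laplacian. The Schauder estimates of \cite{FS1974} put $u$ locally in the Folland--Stein class $\Gamma_{2+\alpha}$. Then $T(R_Pu^{q-1})\in\Gamma_\alpha$, and $T$ commutes with $\Delta$, so $Tu\in\Gamma_{2+\alpha}$ as well. Hence $Z^2u$, $ZTu$ and $T^2u$ are continuous.
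\end{proof}

\begin{lem}\label{lem:cocompact}
If a bounded sequence $w$ in $H$ does not tend to $0$ in $L^q$, then along a subsequence there are $a\in\B$ with $T_aw\rightharpoonup\phi\ne0$.
\end{lem}

\begin{proof}
This is well known; we use Hedberg's argument \cite{Hedberg}. Put $\ell=\sup_a\|T_aw\|_1=\sup_a\int|w|U_a^{q-1}$. A Carnot--Carath\'eodory ball of radius $r\le1$ has measure $\asymp r^Q$, and some $U_a$ is $\gtrsim r^{-n}$ on it. So the mean of $|w|$ over it is $\lesssim r^{-n}\ell$. Summing the Poincar\'e inequality \cite{Jerison} over concentric dyadic balls gives $|w|\lesssim rw^*+r^{-n}\ell$ almost everywhere, where $w^*$ is the maximal function of $|w|+|\nabla_{\theta_0}w|$. For $r>1$ this bound is trivial. Optimizing in $r$ yields $|w|^q\lesssim(w^*)^2\ell^{2/n}$, so $\|w\|_q^q\lesssim\|w\|^2\ell^{2/n}$. Thus $\ell\not\to0$, and the compactness of $H\subset L^1$ finishes the proof.
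\end{proof}

Let $\M=\{U_a:a\in\B\}$. The tangent space of $\M$ at $U_0=1$ consists of the real linear functions. Hence $w$ is orthogonal to $U_a$ and to the tangent space at $U_a$ if and only if $T_aw\in H_0$.

\begin{lem}\label{lem:proj}
There is $\var_0>0$ such that each $v$ with $\dist(v,\M)<\var_0$ has a unique nearest point $U_{\pi(v)}\in\M$. The map $\pi$ is continuous, $\pi(v)=\varphi_a(\pi(T_av))$ for all $a$, and
\begin{equation}\label{split}
v=\gamma U_{\pi(v)}+w,\qquad\gamma=(v,U_{\pi(v)}),\qquad T_{\pi(v)}w\in H_0 .
\end{equation}
Moreover, there is $c>0$ such that $\pi(v)=c\int v\,\zeta+o(|\int v\,\zeta|)$ as $v\to1$ in $H$.
\end{lem}

\begin{proof}
By invariance we may assume that $v$ is close to $1$. We must maximize $g_v(b)=(v,U_b)$. The function $g_1(b)=1-\frac12\|U_b-1\|^2$ tends to $0$ at $\pa\B$ and has its only maximum at $0$, where its Hessian is a negative multiple of the identity. As $v\to1$, $g_v\to g_1$ uniformly on $\B$ and in $C^2$ near $0$. So $g_v$ has a unique maximum point, which is continuous in $v$, and \eqref{split} expresses its criticality. The last claim follows from the mean value formula for $\nabla g_v$, since $\nabla g_v(0)=n(q-1)\int v\,\zeta$.
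\end{proof}

\subsection{The subcritical equation}

From here through Section~\ref{sec:proof}, $R$ is as in Theorem~\ref{thm:main}, $\tau>0$ is small, and $p=q-\tau$. The equation $Lv=Ru_+^{p-1}$ is equivalent to
\begin{equation}\label{frame}
LT_av=K_a(T_au)_+^{p-1},\qquad K_a:=(R\circ\varphi_a)\,U_{-a}^\tau .
\end{equation}
Put $V(a)=\int K_a\,\zeta$, and let $\tau\to0$ and $a\to P\in\S$. Then $R\circ\varphi_a\to R(P)$ boundedly almost everywhere. In every $L^r$, $r<\infty$, the function $\log|1+\langle\zeta,a\rangle|$ stays bounded and
\begin{equation}\label{Kexp}
\mu_a^{-n\tau}K_a=(R\circ\varphi_a)\big(1-n\tau\log|1+\langle\zeta,a\rangle|\big)+O(\tau^2).
\end{equation}
The power series of the logarithm gives $\int\log|1+\langle\zeta,a\rangle|\,\zeta=a/Q$. Therefore
\begin{equation}\label{V}
\mu_a^{-n\tau}K_a\to R(P)\ \text{ in every }L^r,\qquad
\mu_a^{-n\tau}V(a)=G(a)-\frac\tau q R(P)P+o(\tau).
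\end{equation}

\section{Homogeneous expansions and the averaged map}\label{sec:G}

The hypotheses (H1)--(H3) enter only through the following lemma.

\begin{lem}\label{lem:G}
Let $a\to P\in\S$. Then:
\begin{enumerate}[\rm(i)]
\item $\mu_a^Q\ll|G(a)|\lesssim\mu_a$;
\item $\inf_{c\in\R}\|R\circ\varphi_a-c\|_2^2=o(|G(a)|)$;
\item if $G(a)/|G(a)|\to P$, then $P$ is a critical point of $R$ and $|G(a)|\asymp\mu_a^{\beta(P)}$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to argue along subsequences. Replacing $F_P$ by $F_P\circ\delta_2$ only multiplies $Q^{(\beta)}$ by $2^\beta$. After a rotation we may thus assume that $P=(0,\dots,0,1)$ and that the chart is $F$. We write $R$ for $R\circ F$. If $P$ is not critical, we set $\beta=2$.

The map $(z,\varsigma)\mapsto(2z,1+\ii\varsigma)/(1-\ii\varsigma)$ sends the domain $\Im\varsigma>|z|^2$ onto $\B$, and equals $F$ on the boundary $\varsigma=t+\ii|z|^2$. For $\eta=(z,t)$ and $s>0$, the rule $\psi(F(\xi))=F(\eta\circ\delta_s\xi)$ therefore defines an automorphism of $\B$, and $\psi(0)$ is the image of $(z,t+\ii|z|^2+\ii s^2)$. Choose $\eta$ and $s$ with $\psi(0)=a$. Then $\eta\to0$, $s\asymp\mu_a$, and $\psi=\varphi_a\circ A$ with $A$ unitary. Since $-A^{-1}a=\psi^{-1}(0)\to-P$, we have $A^{-1}P\to P$. So we may replace $\varphi_a$ by $\psi$, and $G(a)$ by
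\[
G=A^{-1}G(a)=M(g),\quad\text{where}\quad M(g)=\int_{\Hn}gF\,\d\nu,\quad g(\xi)=R(\eta\circ\delta_s\xi)-c .
\]
Here the constant $c$ is arbitrary.

Let $\mathcal D=x\cdot\pa_x+y\cdot\pa_y+2tT$, and let $\Theta$ be the density of $\nu$. Differentiation gives $(\overline X_j+\ii\overline Y_j)\Theta=-QF_j\Theta$ for $j\le n$, and $\operatorname{div}(\Theta\mathcal D)-2\ii T\Theta=QF_{n+1}\Theta$. Since $\beta<Q$, we have $(1+|\xi|)^\beta\in L^1(\nu)$. For the functions used below, which grow at most at this rate, integration by parts gives
\begin{equation}\label{parts}
Q\,M(g)=\int_{\Hn}\big((\overline X_j+\ii\overline Y_j)g\ \ (j\le n),\ -\mathcal Dg+2\ii Tg\big)\,\d\nu .
\end{equation}

We shall choose $c$ and $\rho$, with $s^\beta\le\rho\lesssim s$, so that
\begin{equation}\label{goal}
g\to0\ \text{ pointwise and boundedly},\qquad |g|\lesssim\rho\,(1+|\xi|)^\beta,\qquad |G|\gtrsim\rho .
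\end{equation}
Then $|G|\asymp\rho$, which gives (i), and dominated convergence gives $\int g^2\,\d\nu=o(\rho)$, which is (ii).

\smallskip
\textbf{Case 1:} $P$ is critical and $|\eta|\lesssim s$. Take $c=R(0)$ and $\rho=s^\beta$, and let $\delta_{1/s}\eta\to\eta_0$. Since $|R-R(0)|\lesssim|\xi|^\beta$ on $\Hn$, the first two claims in \eqref{goal} hold, and $G/\rho\to M(g_0)$ with $g_0(\xi)=Q^{(\beta)}(\eta_0\circ\xi)$. The fields $\overline X_j,\overline Y_j,T,\mathcal D$ generate the left translations and the dilations, so their span is preserved by left translations. If $M(g_0)=0$, then \eqref{parts} shows that $\int(YQ^{(\beta)})(\eta_0\circ\xi)\,\d\nu=0$ for every field $Y$ in this span. As $\mathcal DQ^{(\beta)}=\beta Q^{(\beta)}$, this contradicts (H3). Hence $|G|\asymp s^\beta$, and (iii) holds too.

\smallskip
\textbf{Case 2:} either $P$ is critical and $r:=|\eta|\gg s$, or $P$ is not critical and $r:=1$. Take $c=R(\eta)$ and $\rho=s|ZR(\eta)|+s^2r^{\beta-2}$, and put $\ell(\xi)=ZR(\eta)\cdot(x,y)$. For all $\xi\in\Hn$,
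\[
|R(\eta\circ\xi)-R(\eta)-\ell(\xi)|\lesssim|\xi|^2(r+|\xi|)^{\beta-2},\qquad|TR(\eta\circ\xi)|\lesssim(r+|\xi|)^{\beta-2}.
\]
For small $\xi$ these follow from (H1), or from $R\in\mathcal A_\alpha$, by Taylor's formula along a horizontal curve of length $\lesssim|\xi|$. For the other $\xi$ they hold because $R$ and $TR$ are bounded; note that $T$ extends to a smooth field on $\S$. Thus $|g-s\ell|\lesssim s^2r^{\beta-2}(1+|\xi|)^\beta$, and the first two claims in \eqref{goal} follow. Identify $\C^n$ with $\R^{2n}$. Applying \eqref{parts} to $\ell$ and to $g$, we find
\[
Q\,(G_1,\dots,G_n)=sZR(\eta)+O(s^2r^{\beta-2}),\qquad Q\Im G_{n+1}=2s^2\big(TR(\eta)+o(r^{\beta-2})\big).
\]
The second formula uses dominated convergence. At a critical point it applies because $r^{2-\beta}(TR)\circ\delta_r\to TQ^{(\beta)}$ locally uniformly, and otherwise because $TR$ is continuous.

Now $|ZR(\eta)|+r|TR(\eta)|\gtrsim r^{\beta-1}$. This is clear if $P$ is not critical. Otherwise it follows from (H1) and (H2), since $Z-\widetilde\nabla=O(|\xi|)T$. If $|ZR(\eta)|\gtrsim r^{\beta-1}$, then $s|ZR(\eta)|\gg s^2r^{\beta-2}$. If not, then $|\Im G_{n+1}|\gtrsim s^2r^{\beta-2}$. Either way,
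\[
|(G_1,\dots,G_n)|+|\Im G_{n+1}|\gtrsim\rho .
\]
This proves \eqref{goal} and shows that $G/|G|\not\to P$. So the premise of (iii) fails in this case.
\end{proof}

Combining (ii) with \eqref{Kexp}, we obtain
\begin{equation}\label{osc}
\Big\|K_a-\int K_a\Big\|_2^2=o\big(\tau+|G(a)|\big)\qquad\text{as }\tau\to0,\ |a|\to1 .
\end{equation}

\section{Blow-up at bounded energy}\label{sec:blowup}

\subsection{Decomposition into bubbles}

We consider sequences of the form $v=\om+w$, where $\om=\sum_{i=1}^N\gamma_iU_{a_i}$, $N\ge1$ is fixed, and
\begin{equation}\label{decomp}
\gamma_i\asymp1,\quad|a_i|\to1,\quad\var_{ij}:=\var(a_i,a_j)\to0\ \ (i\ne j),\quad\|w\|\to0,\quad T_{a_i}w\in H_0 .
\end{equation}

\begin{lem}\label{lem:struwe}
Suppose that \eqref{maineq} has no solution. Let $\tau\to0$, and let $v$ be a bounded sequence in $H$ of nonnegative nonzero solutions of $Lv=Rv^{p-1}$. Then a subsequence has the form \eqref{decomp}.
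\end{lem}

\begin{proof}
Testing with $v$ gives $\|v\|\gtrsim1$. By Lemma~\ref{lem:reg}, $v\rightharpoonup0$. Suppose that $T_av\rightharpoonup\phi\neq0$ for some sequence $a$. Then $|a|\to1$, and by \eqref{frame} and \eqref{V} we have $L\phi=\kappa\phi^{q-1}$ for a constant $\kappa\in[0,\max R]$. As $\phi\ne0$, we get $\kappa>0$, so $\phi=\gamma U_b$ with $\gamma\ge(\max R)^{-n/2}$. After replacing $a$ by $\varphi_a(b)$, we have $T_av\rightharpoonup\gamma$.

Assume that $N\ge0$ such sequences $a_i$ have been found, with limits $\gamma_i$ and with $\var_{ij}\to0$. Put $w=v-\sum\gamma_iU_{a_i}$. Then $T_{a_i}w\rightharpoonup0$, and therefore
\[
\|v\|^2=\sum\gamma_i^2+\|w\|^2+o(1),\qquad\|w\|^2=\int Rv^{p-1}w+o(1).
\]
If $\|w\|\not\to0$, then $\|w\|_q\not\to0$, and Lemma~\ref{lem:cocompact} gives $a$ with $T_aw\rightharpoonup\phi\ne0$. Since $T_{a_i}w\rightharpoonup0$, we must have $\var(a,a_i)\to0$ for each $i$. Hence $T_av\rightharpoonup\phi$, and we obtain a further sequence $a_{N+1}$. The first identity shows that the process stops, with $\|w\|\to0$ and $N\ge1$.

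Finally, minimize $\|v-\sum\gamma_i'U_{\varphi_{a_i}(b_i)}\|$ over $|\gamma_i'-\gamma_i|\le\gamma_i/2$ and $|b_i|\le1/2$. The minimum tends to $0$. Applying $T_{a_i}$ and taking weak limits, we see that minimizers satisfy $\gamma_i'\to\gamma_i$ and $b_i\to0$. They are thus interior, and the new remainder has the orthogonality required in \eqref{decomp}.
\end{proof}

\subsection{Exclusion of multiple bubbles}

The parameter $s$ in the next statement will serve as a homotopy parameter.

\begin{prop}\label{prop:key}
Let $\tau\to0$, and let $v=\om+w$ satisfy \eqref{decomp} and
\begin{equation}\label{seq}
Lv=R\,(\om+sw)_+^{p-1}
\end{equation}
for some sequence $s\in[0,1]$. Then $N=1$. Along a subsequence, $a_1$ tends to a critical point $P$ of $R$, and
\[
\mu_{a_1}^{\beta(P)}\asymp\tau,\qquad\|w\|^2=o(\tau).
\]
\end{prop}

\begin{proof}
Write $U_i,T_i,K_i,\mu_i$ for the objects attached to $a_i$, and set
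\[
e_i=\sum_{j\ne i}\var_{ij},\qquad m_i=\tau+e_i+|G(a_i)|,\qquad m=\max_im_i\to0 .
\]
We may assume that $a_i\to P_i$, that the $\gamma_i$ converge, and that all ratios $m_i/m$ and $\mu_i/\mu_j$ converge in $[0,\infty]$. Apply $T_i$ to \eqref{seq} and pass to the weak limit. By \eqref{frame} and \eqref{V},
\begin{equation}\label{normal}
\gamma_i^{p-2}K_i\to1\ \text{ in every }L^r,\qquad\mu_i^\tau\asymp1 .
\end{equation}
Since $(\mu_i/2)^n\le U_{\pm a_i}\le(2/\mu_i)^n$, it follows that $U_i^\tau\asymp1$ and $K_i\asymp1$ uniformly on $\S$.

\smallskip
\textbf{Step 1:} $\|w\|^2=o(m)$. For every $\delta>0$, $y>0$ and $x\in\R$,
\[
|(y+x)_+^{p-1}-y^{p-1}-(p-1)y^{p-2}x|\le\delta y^{p-2}|x|+C_\delta|x|^{p-1}.
\]
Since $(\om,w)=0$, testing \eqref{seq} with $w$ therefore gives
\begin{equation}\label{testw}
\|w\|^2\le\int R\om^{p-1}w+(p-1)\int R\om^{p-2}w^2+o(\|w\|^2).
\end{equation}

Consider the quadratic term; we may assume that $w\ne0$. As $p-2\le2$, we have $\om^{p-2}\le\sum_{i,j}(\gamma_i\gamma_jU_iU_j)^{(p-2)/2}$. The terms with $i\neq j$ contribute $o(\|w\|^2)$, because $\int(U_iU_j)^{q/2}\to0$. Let $T_iw/\|w\|\rightharpoonup\phi_i\in H_0$. By \eqref{orth}, $\sum\|\phi_i\|^2\le1$. By \eqref{normal} and compactness,
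\[
\gamma_i^{p-2}\int RU_i^{p-2}w^2=\gamma_i^{p-2}\int K_i(T_iw)^2=\big(\|\phi_i\|_2^2+o(1)\big)\|w\|^2 .
\]
So by \eqref{gap} the quadratic term in \eqref{testw} is at most $(\frac{n+2}{n+4}+o(1))\|w\|^2$.

Now consider the linear term. Since $\int T_iw=0$, \eqref{osc} gives $\int RU_i^{p-1}w=\int K_iT_iw=o(\sqrt m)\|w\|$. At points where $U_i=\max_jU_j$,
\[
0\le\om^{p-1}-\sum_j(\gamma_jU_j)^{p-1}\lesssim\sum_{j\ne i}U_i^{q-2}U_j,\qquad
(U_i^{q-2}U_j)^{q'}=U_i^q\Big(\frac{U_j}{U_i}\Big)^{q'}\le U_i^{q-1}U_j .
\]
By \eqref{eps}, the difference on the left has $L^{q'}$ norm $O(m^{1/q'})$, which is $o(\sqrt m)$ because $q'<2$. Thus the linear term is $o(\sqrt m)\|w\|$, and Step~1 follows.

\smallskip
\textbf{Step 2:} the balancing identity. Call $i$ \emph{leading} if $m_i\asymp m$, and $\mu_i\lesssim\mu_j$ for all $j$ with $m_j\asymp m$. Leading indices exist. We claim that, for each of them,
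\begin{equation}\label{balance}
G(a_i)=t\,P_i+o(m)\qquad\text{for some real }t\asymp\tau+e_i .
\end{equation}

For $j\ne i$ put $b_j=\varphi_{-a_i}(a_j)$, so that $\mu_{b_j}^n=\var_{ij}$. By \eqref{rudin}, $|1+\langle b_j,a_i\rangle|=\var_{ij}^{1/n}\mu_i/\mu_j$. If $\mu_j\gtrsim\mu_i$, this tends to $0$. If $\mu_j\ll\mu_i$, then $m_j=o(m)$ because $i$ is leading. Hence
\begin{equation}\label{dich}
\text{for each }j\ne i,\quad\text{either}\quad b_j\to-P_i\quad\text{or}\quad\var_{ij}=o(m).
\end{equation}

Write $\gamma=\gamma_i$, $K=K_i$, $\tilde w=T_iw$ and $h=\sum_{j\neq i}\gamma_jU_{b_j}$. Then $T_iv=\gamma+h+\tilde w$. Define
\[
f(x)=(\gamma+x)_+^{p-1}-\gamma^{p-1}-(p-1)\gamma^{p-2}x,\qquad\Lambda=Kf(h+s\tilde w).
\]
Test the equation $LT_iv=K(\gamma+h+s\tilde w)_+^{p-1}$ with $\zeta$. Since $L\zeta=(q-1)\zeta$ and $\int\tilde w\,\zeta=0$, we get
\begin{equation}\label{testz}
\begin{aligned}
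\gamma^{p-1}V(a_i)+\int\Lambda\,\zeta={}&\int\big[(q-1)-(p-1)\gamma^{p-2}K\big]h\,\zeta\\
&-s(p-1)\gamma^{p-2}\int\Big(K-\int K\Big)\tilde w\,\zeta=o(m).
\end{aligned}
\end{equation}
Here the first integral on the right is $o(m)$ by \eqref{normal} and \eqref{Ub} with some $r>1$. The second is $o(m)$ by \eqref{osc} and Step~1.

The function $f$ is nonnegative and convex, and it increases on $[0,\infty)$. It satisfies
\[
f(x)\lesssim x^2+|x|^q\ \ (x\in\R),\qquad f(x)\lesssim x+x^{q-1}\ \ (x\ge0),\qquad f(x)\gtrsim x^{p-1}\ \ (x\ge1).
\]
Convexity gives
\[
2f(h/2)-f(-s\tilde w)\le f(h+s\tilde w)\le\sum_{j\neq i}f(N\gamma_jU_{b_j})+f(Ns\tilde w).
\]
By Step~1, the two outer terms containing $\tilde w$ have integral $o(m)$. By \eqref{Ub}, $\int f(N\gamma_jU_{b_j})\lesssim\var_{ij}$. In the other direction, $h\gtrsim\mu_{b_j}^{-n}$ on the set where $|1-\langle\zeta,b_j\rangle|\le2\mu_{b_j}^2$, and this set has measure $\asymp\mu_{b_j}^Q$. Hence
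\[
\int f(h/2)\gtrsim\mu_{b_j}^{Q-n(p-1)}=\var_{ij}^{1+\tau}\gtrsim\var_{ij},
\]
where we used $\var_{ij}\ge(\mu_i\mu_j/2)^n$ and \eqref{normal}. We conclude that $\int\Lambda=e+o(m)$ for some $e\asymp e_i$.

If $b_j\to-P_i$, then outside any fixed neighborhood of $-P_i$ we have $U_{b_j}\lesssim\var_{ij}$, and so $f(N\gamma_jU_{b_j})\lesssim\var_{ij}^2$. By \eqref{dich}, the integral of $\Lambda$ outside such a neighborhood is $o(m)$. Therefore $\int\Lambda\,\zeta=-eP_i+o(m)$. Inserting this and \eqref{V} in \eqref{testz}, we obtain
\[
G(a_i)=\Big(\frac\tau qR(P_i)+\frac{e}{\gamma^{p-1}\mu_i^{n\tau}}\Big)P_i+o(m),
\]
which is \eqref{balance}.

\smallskip
\textbf{Step 3:} conclusion. Let $i$ be leading. By \eqref{balance}, $m\asymp m_i\lesssim t+o(m)$. So $t\asymp m$ and $G(a_i)/|G(a_i)|\to P_i$. By Lemma~\ref{lem:G}(iii), $P_i$ is critical and
\begin{equation}\label{leading}
m\asymp\tau+e_i\asymp\mu_i^{\beta(P_i)} .
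\end{equation}
Suppose that $\mu_j\gtrsim\mu_i$ for some $j\ne i$. Then
\[
1\ge\frac{\var_{ij}}m\asymp\mu_i^{Q-2-\beta(P_i)}\cdot\Big(\frac{\mu_j}{\mu_i}\Big)^n\cdot|1-\langle a_i,a_j\rangle|^{-n}.
\]
Each of the three factors is bounded below, so each is $\asymp1$. Thus $\beta(P_i)=Q-2$, $\mu_j\asymp\mu_i$, $P_j\ne P_i$ and $\var_{ij}\asymp m$. But then $j$ is leading too, and \eqref{leading} for $j$ gives $\beta(P_j)=Q-2$. This contradicts the hypothesis that at most one critical point has this order.

Hence every $j\neq i$ has $\mu_j\ll\mu_i$, and so $m_j=o(m)$. It follows that $e_i=o(m)$, and \eqref{leading} gives $\tau\asymp m$. Since $\tau\le m_j$ for all $j$, there is no index $j\ne i$. So $N=1$, and the remaining claims are \eqref{leading} and Step~1.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:G}(i), $G(a)\ne0$ for $|a|$ near $1$. So $G_\lam$ has no zero for large $\lam$, and its degree does not depend on such $\lam$. From now on we assume that \eqref{maineq} has no solution, and we show that $\deg G_\lam=0$.

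For $v\in H$ with $v_+\neq0$, put
\[
\Phi(v)=\int Rv_+^p,\qquad\Psi(v)=\frac{\nabla\Phi(v)}{\|\nabla\Phi(v)\|}=\frac{L^{-1}(Rv_+^{p-1})}{\|L^{-1}(Rv_+^{p-1})\|}.
\]
The map $\Psi$ is homogeneous of degree $0$, and its values are nonnegative functions of norm $1$. We have
\begin{equation}\label{grad}
p\,\Phi(v)/\|v\|\le\|\nabla\Phi(v)\|\le p\,(\max R)\|v\|^{p-1}.
\end{equation}
Since $p<q$, $\Psi$ is a compact map on bounded sets where $\Phi$ is bounded away from $0$. Set $\delta=\frac12\min R$ and $\delta'=2^{-q}\delta$, and define
\begin{gather*}
\Omega=\{a\in\B:\tau^2<\mu_a<\tau^{1/Q}\},\qquad\mathcal T=\{v\in H:\dist(v,\M)<\tau^{1/(2Q)}\},\\
\N=\{v\in\mathcal T:\pi(v)\in\Omega\}.
\end{gather*}
For $v\in\overline\N$, written as in \eqref{split}, let
\[
\Psi_s(v)=\Psi(\gamma U_{\pi(v)}+sw),\qquad0\le s\le1 .
\]
On $\overline\Omega$ we have $\mu_a^\tau\to1$ uniformly as $\tau\to0$, so $\Phi(U_a)=\int K_a\ge\min R-o(1)$ by \eqref{V}. Hence, for small $\tau$, $\Phi(\gamma U_{\pi(v)}+sw)>\delta$ for all $v\in\overline\N$ and all $s$. In particular $\Phi>\delta$ on $\overline\N$, and $\Psi_s$ is a compact homotopy there.

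\begin{lem}\label{lem:locate}
For small $\tau$, every fixed point of $\Psi$ with $\Phi\ge\delta'$ lies in $\N$, and no $\Psi_s$ has a fixed point on $\pa\N$.
\end{lem}

\begin{proof}
Otherwise there are $\tau\to0$ and fixed points $v\notin\N$ of one of these two kinds. For the first kind, $\Phi(v)^{-1/(p-2)}v$ is a bounded sequence of solutions of $Lu=Ru^{p-1}$. By Lemma~\ref{lem:struwe} and Proposition~\ref{prop:key} it consists of one bubble, so $\dist(v,\M)\to0$ and $|\pi(v)|\to1$. For the second kind these two properties hold by definition.

In both cases $\|v\|=1$. With $a=\pi(v)$ and the notation \eqref{split}, we have $Lv=cR(\gamma U_a+sw)_+^{p-1}$, where $s=1$ in the first case, and $c\asymp1$ by \eqref{grad}. Proposition~\ref{prop:key}, applied to $c^{1/(p-2)}v$, gives $\|w\|^2=o(\tau)$ and $\mu_a\asymp\tau^{1/\beta}$ with $2<\beta<Q$. Since $\gamma^2=1-\|w\|^2$, this puts $v$ in $\N$, a contradiction.
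\end{proof}

We fix a small $\tau$ and compute the Leray--Schauder degree $\deg(I-\Psi,\N,0)$ in two ways.

\begin{lem}\label{lem:one}
$\deg(I-\Psi,\N,0)=1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:locate} and excision, we may replace $\N$ by $X=\{\|v\|<2,\ \Phi(v)>\delta\}$. Let $\|v\|\le1$, $\Phi(v)>0$ and $0\le t\le1$. The convexity of $\Phi$ and \eqref{grad} give
\begin{equation}\label{mono}
\begin{aligned}
\Phi\big((1-t)v+t\Psi v\big)&\ge\Phi(v)+t\|\nabla\Phi(v)\|\big(1-(v,\Psi v)\big)\\
&\ge\Phi(v)\big(1+t\|\Psi v-v\|^2\big).
\end{aligned}
\end{equation}
The closed set $\{\|v\|\le1,\ \delta'\le\Phi(v)\le\delta\}$ contains no fixed point of $\Psi$, by Lemma~\ref{lem:locate}. By compactness, $\|\Psi v-v\|$ has a positive lower bound on it. So \eqref{mono} yields an integer $k$ such that
\begin{equation}\label{iterate}
\Phi(\Psi^kv)>\delta\qquad\text{whenever }\|v\|\le1\text{ and }\Phi(v)\ge\delta' .
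\end{equation}

Join the maps $\Psi,\Psi^2,\dots,\Psi^{k+1}$ by segments. Then join $\Psi^{k+1}$ to the constant map $\Psi^k(1)$ by
\[
v\mapsto\Psi^k\big((1-t)\Psi v+t\big),\qquad0\le t\le1 .
\]
By homogeneity and \eqref{mono}, $\Phi(\Psi v)\ge\delta'$ on $\overline X$. So this is a well-defined compact homotopy on $\overline X$, with values in the closed unit ball.

A fixed point $v\in\pa X$ of one of these maps would have $\|v\|\le1$ and $\Phi(v)=\delta$. But for such $v$ we have $\Psi v\neq v$, so by \eqref{mono} all the segments lie in $\{\Phi>\delta\}$. Moreover, since $\Psi v\ge0$,
\[
\Phi\big((1-t)\Psi v+t\big)\ge2^{-p}\min\{\Phi(\Psi v),\Phi(1)\}\ge\delta' .
\]
By \eqref{iterate}, the last part of the homotopy also sends $v$ into $\{\Phi>\delta\}$. Thus there is no fixed point on $\pa X$. As $\Psi^k(1)\in X$, the degree is $1$.
\end{proof}

\begin{lem}\label{lem:local}
$\deg(I-\Psi,\N,0)=1-\deg G_\lam$.
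\end{lem}

\begin{proof}
By Lemma~\ref{lem:locate}, we may replace $\Psi=\Psi_1$ by $\Psi_0=g\circ\pi$, where $g(a)=\Psi(U_a)$. By \eqref{frame},
\[
T_ag(a)=L^{-1}K_a/\|L^{-1}K_a\| .
\]
On $\overline\Omega$ we have $\int K_a\asymp1$ and $\tau+|G(a)|\lesssim\tau^{1/Q}$. So \eqref{osc} gives $\|T_ag(a)-1\|=o(\tau^{1/(2Q)})$ uniformly, and $g(\overline\Omega)\subset\mathcal T$. By Lemma~\ref{lem:proj},
\[
\pi(g(a))=\varphi_a(b(a)),\qquad b(a):=\pi(T_ag(a))=c(a)\big(V(a)+o(|V(a)|)\big),\quad c(a)>0 .
\]

We examine $V$ on $\pa\Omega$, using \eqref{V} and Lemma~\ref{lem:G}(i). On the outer sphere $\mu_a=\tau^2$ we have $|G(a)|\ll\tau$, so $V/|V|$ is uniformly close to $-a/|a|$. This map has degree $1$, as the real dimension $2n+2$ is even. On the inner sphere $\mu_a=\tau^{1/Q}$ we have $\tau\ll|G(a)|$, so $V/|V|$ is uniformly close to $G/|G|$. Therefore $b\neq0$ on $\pa\Omega$, and
\[
\deg(b,\Omega,0)=\deg(V,\Omega,0)=1-\deg G_\lam .
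\]

We now use the commutativity of the fixed point index \cite{Granas,Nussbaum}, in the following form. Let $\mathcal T\subset H$ and $\Omega\subset\R^d$ be bounded and open, let $\pi:\overline{\mathcal T}\to\R^d$ be continuous and bounded, and let $g:\overline\Omega\to\mathcal T$ be continuous. If $\pi\circ g$ has no fixed point on $\pa\Omega$, then
\[
\deg\big(I-g\circ\pi,\ \mathcal T\cap\pi^{-1}(\Omega),\ 0\big)=\deg(I-\pi\circ g,\Omega,0).
\]
In our case $a-\pi(g(a))=\varphi_a(0)-\varphi_a(b(a))$. The maps $t^{-1}(\varphi_a(0)-\varphi_a(t\,b(a)))$, $0<t\le1$, do not vanish on $\pa\Omega$, and they tend to $-D\varphi_a(0)\,b(a)$ as $t\to0$. Since $D\varphi_a(0)$ is positive definite and the dimension is even, the right side above equals $\deg(b,\Omega,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The nonvanishing of $G_\lam$ was shown at the start of this section. If \eqref{maineq} has no solution, Lemmas~\ref{lem:one} and~\ref{lem:local} give $\deg G_\lam=0$. Hence a nonzero degree yields a solution, which is positive and of class $C^2$ by Lemma~\ref{lem:reg}.
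\end{proof}

\appendix
\section{The symmetric case}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $\Gamma P=\{P_1,\dots,P_N\}$ and $M_0=R(P)N^{-1/n}$. Let $M$ be the supremum of $\int R|v|^q$ over all invariant $v$ with $\|v\|\le1$.

We first show that $M>M_0$. Put $U_i=U_{rP_i}$ and $\om=\sum U_i$, and let $r\to1$, so that $\mu=\sqrt{1-r^2}\to0$. By \eqref{eps}, $\|\om\|^2=N+e$ with $e\asymp\mu^{Q-2}$. Flatness and dominated convergence give $\int|R-R(P)|\om^q=o(e)$. Choose fixed disjoint caps around the $P_i$. On the $i$th cap, $\om^q\ge U_i^q+qU_i^{q-1}(\om-U_i)$, and the integral of the right side outside this cap is $O(\mu^Q)$. Hence $\int\om^q\ge N+qe+o(e)$. Since $q/2=1+1/n$, for $r$ near $1$ we get
\[
M\ge\|\om\|^{-q}\int R\om^q\ge M_0\Big(1+\frac{q\,e}{2N}+o(e)\Big)>M_0 .
\]

Next fix $\var>0$. Each orbit has an invariant neighborhood made of small disjoint caps, one for each of its points. If $u$ is invariant and supported there, then \eqref{sobolev} on each cap gives $\int R_+|u|^q\le(M_0+\var)\|u\|^q$. Take finitely many smooth invariant functions $\chi_j$, supported in such neighborhoods, with $\sum\chi_j^2=1$. For an invariant sequence $w\rightharpoonup0$, Minkowski's inequality gives
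\[
\Big(\int R_+|w|^q\Big)^{2/q}\le\sum_j\Big(\int R_+|\chi_jw|^q\Big)^{2/q}\le(M_0+\var)^{2/q}\big(\|w\|^2+o(1)\big).
\]

Let $v\rightharpoonup v_0$ be a nonnegative maximizing sequence, and put $w=v-v_0$ and $x=\|v_0\|^2$. The Brezis--Lieb lemma \cite{BL1983} and the last estimate, with $\var\to0$, give $M\le Mx^{q/2}+M_0(1-x)^{q/2}$. Since $M_0<M$, this forces $x=1$. Thus $v_0$ is a maximizer. A multiple of it is a weak solution of $Lv=Rv^{q-1}$, and Lemma~\ref{lem:reg} applies.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Amann}
H.~Amann. A note on degree theory for gradient mappings. \emph{Proc. Amer. Math. Soc.}, 85(4):591--595, 1982.

\bibitem{Bahri}
A.~Bahri. \emph{Critical points at infinity in some variational problems}. Pitman Research Notes in Mathematics 182, Longman, 1989.

\bibitem{BC1991}
A.~Bahri and J.-M. Coron. The scalar-curvature problem on the standard three-dimensional sphere. \emph{J. Funct. Anal.}, 95(1):106--172, 1991.

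\bibitem{BFM2013}
T.~P. Branson, L.~Fontana, and C.~Morpurgo. Moser--Trudinger and Beckner--Onofri's inequalities on the CR sphere. \emph{Ann. of Math. (2)}, 177(1):1--52, 2013.

\bibitem{BL1983}
H.~Brezis and E.~Lieb. A relation between pointwise convergence of functions and convergence of functionals. \emph{Proc. Amer. Math. Soc.}, 88(3):486--490, 1983.

\bibitem{CY1987}
S.-Y.~A. Chang and P.~C. Yang. Prescribing Gaussian curvature on $S^2$. \emph{Acta Math.}, 159:215--259, 1987.

\bibitem{CY1991}
S.-Y.~A. Chang and P.~C. Yang. A perturbation result in prescribing scalar curvature on $S^n$. \emph{Duke Math. J.}, 64(1):27--69, 1991.

\bibitem{Cheng}
J.-H. Cheng. Curvature functions for the sphere in pseudo-Hermitian geometry. \emph{Tokyo J. Math.}, 14(1):151--163, 1991.

\bibitem{ES1986}
J.~F. Escobar and R.~Schoen. Conformal metrics with prescribed scalar curvature. \emph{Invent. Math.}, 86(2):243--254, 1986.

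\bibitem{FS1974}
G.~B. Folland and E.~M. Stein. Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group. \emph{Comm. Pure Appl. Math.}, 27:429--522, 1974.

\bibitem{GH2017}
N.~Gamara and B.~Hafassa. The $\beta$-flatness condition in CR spheres. \emph{Adv. Nonlinear Stud.}, 17(1):193--213, 2017.

\bibitem{Granas}
A.~Granas. The Leray--Schauder index and the fixed point theory for arbitrary ANRs. \emph{Bull. Soc. Math. France}, 100:209--228, 1972.

\bibitem{Hebey}
E.~Hebey. Changements de m\'etriques conformes sur la sph\`ere. Le probl\`eme de Nirenberg. \emph{Bull. Sci. Math.}, 114(2):215--242, 1990.

\bibitem{Hedberg}
L.~I. Hedberg. On certain convolution inequalities. \emph{Proc. Amer. Math. Soc.}, 36:505--510, 1972.

\bibitem{Jerison}
D.~Jerison. The Poincar\'e inequality for vector fields satisfying H\"ormander's condition. \emph{Duke Math. J.}, 53(2):503--523, 1986.

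\bibitem{JL1987}
D.~Jerison and J.~M. Lee. The Yamabe problem on CR manifolds. \emph{J. Differential Geom.}, 25(2):167--197, 1987.

\bibitem{JL1988}
D.~Jerison and J.~M. Lee. Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem. \emph{J. Amer. Math. Soc.}, 1(1):1--13, 1988.

\bibitem{JNRS}
M.~Journ\'ee, Y.~Nesterov, P.~Richt\'arik, and R.~Sepulchre. Generalized power method for sparse principal component analysis. \emph{J. Mach. Learn. Res.}, 11:517--553, 2010.

\bibitem{L2026}
J.~Li. Classification of positive entire solutions of the CR Yamabe equation on the Heisenberg group. arXiv:2608.10642, 2026.

\bibitem{LLM2026}
J.~Li, Y.~Liu, and X.~Ma. Classification of positive entire solutions of the critical CR Yamabe equation on the Heisenberg group. Preprint, 2026.

\bibitem{Li1995}
Y.~Y. Li. Prescribing scalar curvature on $S^n$ and related problems. I. \emph{J. Differential Equations}, 120(2):319--410, 1995.

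\bibitem{Li1996}
Y.~Y. Li. Prescribing scalar curvature on $S^n$ and related problems. II. Existence and compactness. \emph{Comm. Pure Appl. Math.}, 49(6):541--597, 1996.

\bibitem{Lions}
P.-L. Lions. The concentration-compactness principle in the calculus of variations. The limit case, I. \emph{Rev. Mat. Iberoamericana}, 1(1):145--201, 1985.

\bibitem{MM1}
A.~Malchiodi and M.~Mayer. Prescribing Morse scalar curvatures: blow-up analysis. arXiv:1812.09457.

\bibitem{MM2}
A.~Malchiodi and M.~Mayer. Prescribing Morse scalar curvatures: pinching and Morse theory. arXiv:1909.03190.

\bibitem{MU2002}
A.~Malchiodi and F.~Uguzzoni. A perturbation result for the Webster scalar curvature problem on the CR sphere. \emph{J. Math. Pures Appl. (9)}, 81(10):983--997, 2002.

\bibitem{Nussbaum}
R.~D. Nussbaum. The fixed point index for local condensing maps. \emph{Ann. Mat. Pura Appl. (4)}, 89:217--258, 1971.

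\bibitem{QTW1}
J.~Qiang, Z.~Tang, and H.~Wang. The CR Nirenberg problem, Part I: blow-up analysis and compactness. arXiv:2610.14797, 2026.

\bibitem{QTW2}
J.~Qiang, Z.~Tang, and H.~Wang. The CR Nirenberg problem, Part II: existence and topological degree. arXiv:2610.15597, 2026.

\bibitem{Rudin}
W.~Rudin. \emph{Function theory in the unit ball of $\C^n$}. Springer, 1980.

\bibitem{SZ1996}
R.~Schoen and D.~Zhang. Prescribed scalar curvature on the $n$-sphere. \emph{Calc. Var. Partial Differential Equations}, 4(1):1--25, 1996.

\bibitem{Struwe}
M.~Struwe. A global compactness result for elliptic boundary value problems involving limiting nonlinearities. \emph{Math. Z.}, 187(4):511--517, 1984.

\end{thebibliography}
}
\end{document}
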